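\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\e}{\epsilon}

\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{Contact homology of flexibly fillable contact manifolds}
\author{Claude}
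\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the full contact homology algebra of the boundary of a flexible Weinstein domain, and of the boundary of $V\times\D$ for an arbitrary Liouville domain $V$, with no condition on the first Chern class. It is the free graded-commutative algebra on countably many shifted copies of the cohomology of the filling.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{contact form} on a closed manifold $M^{2n-1}$ is a 1--form $\alpha$ such that $\alpha\wedge(d\alpha)^{n-1}$ is a volume form, and $\xi=\ker\alpha$ is a \emph{contact structure}. Basic examples are the boundaries of Liouville domains, and in particular of Weinstein domains $W^{2n}$, which are built from handles of index at most $n$. Such a domain is \emph{subcritical} if it has no $n$--handles. For $n\geq3$ it is \emph{flexible} if the $n$--handles are attached along a loose Legendrian link \cite{Mu,CE}. Every subcritical domain is deformation equivalent to a \emph{stabilization} $V\times\D$, where $\D$ is the 2--disc.

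The \emph{contact homology} $CH(M,\xi)$, introduced in \cite{EGH} and constructed by Pardon \cite{Pa}, is the homology of a differential graded algebra (DGA) generated by closed Reeb orbits. Its cylindrical and linearized versions retain only a linear part of the differential. Yau \cite{Ya} computed the cylindrical contact homology of the boundary of a subcritical domain with $c_1(\xi)|_{\pi_2(M)}=0$. J.~He \cite{He} went on to determine the full algebra for subcritical domains with $c_1=0$.

For flexible domains, the surgery formula of \cite{BEE} and the comparison with symplectic homology of \cite{BO} lead, under transversality hypotheses, to Yau's formula for the linearization defined by the filling. Lazarev \cite{La} proved an analogue of her result for positive symplectic homology when $c_1=0$, and Zhou \cite{Zh} used symplectic homology to study fillings of $\partial(V\times\D)$. These results do not address the nonlinear terms of the differential. As far as we know, the full algebra of the manifolds below had been determined only in the subcritical case with $c_1=0$.

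All coefficients are rational, and $\Sy(G)$ denotes the free graded-commutative algebra on $G$.

\begin{main}
Let $W$ be a connected Liouville domain of dimension $2n\geq4$ with boundary $(M,\xi)$. Suppose that
\begin{itemize}
\item[(a)] $W=V\times\D$ for some Liouville domain $V$, or
\item[(b)] $n\geq3$ and $W$ is a flexible Weinstein domain.
\end{itemize}
Then there is an isomorphism of $\Z/2$--graded algebras
\[
CH(M,\xi)\cong\Sy\Big(\bigoplus_{k\geq1}H^*(W)\,u_k\Big),\qquad \deg\big(H^j(W)\,u_k\big)=2(n+k-2)-j .
\]
If $c_1(\xi)|_{\pi_2(M)}=0$, then $CH(M,\xi)$ equals the contact homology defined by contractible orbits, and the isomorphism respects the $\Z$--gradings.
\end{main}

\begin{cor}
The contact DGA of such an $(M,\xi)$ is quasi-isomorphic to its homology. Its linearized homology at every augmentation is $\bigoplus_kH^*(W)u_k$.
\end{cor}

Indeed, cycles representing the free generators define a quasi-isomorphism of Sullivan algebras, and such a map preserves linearized homology \cite{Ch}. Yau's formula is the case of a subcritical $W$ with $c_1(\xi)|_{\pi_2(M)}=0$ and the trivial augmentation.

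The only curves we count are the Morse cylinders already found by Yau. The other terms of the differential are controlled by functoriality, because $h$--principles supply many embeddings between the domains in question.

Section~\ref{found} collects the foundations and an area estimate, which takes the place of the hypothesis on $c_1$. Section~\ref{stab} treats stabilizations. In Section~\ref{dyn} we study the Reeb dynamics after loose surgery and obtain graded models of the DGA. Section~\ref{handles} computes the contribution of the $n$--handles. In Section~\ref{univ} we use universal examples to decide which classes survive the surgery. Section~\ref{find} completes the proof.

\section{Contact homology}\label{found}

For a nondegenerate form $\alpha$ with Reeb field $R$, let $\cA(M,\alpha)$ be the free graded-commutative algebra on the good Reeb orbits. Let $\cA^{<a}$ be the subalgebra generated by the orbits of action $<a$. We use the following results of \cite[Theorem 1.1 and Section 1.7]{Pa}.
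\begin{itemize}
\item[(P1)] The differential, and the DGA map $\Phi$ of an exact cobordism with a tame $J$, are virtual counts of genus zero buildings whose components have one positive end each. A count is zero if the compactified moduli space is empty or has nonzero virtual dimension. It is the ordinary count if that space is regular.
\item[(P2)] Deformations and compositions of cobordisms give chain homotopies, which count disjoint unions of such buildings. This makes $CH$ a symmetric monoidal functor.
\end{itemize}
We do not need these homotopies to be homotopies of algebras. When only orbits below some action matter, we allow longer orbits to be degenerate. It is understood that the form is then perturbed slightly, away from the short orbits. By compactness \cite{BEHWZ}, this affects neither empty moduli spaces nor regular counts.

Write $CH(W)$ for $CH(\partial W)$. An \emph{embedding} $W'\to W$ will mean an exact symplectic embedding of codimension zero into the completion of $W$. It induces a \emph{restriction} $CH(W)\to CH(W')$, which depends only on its isotopy class. The empty subdomain gives an augmentation, with kernel $I=I(W)$. Put
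\[
Q(W)=I/I^2,\qquad \gr\,CH(W)=\bigoplus_rI^r/I^{r+1},
\]
and let $\Rel(W)$ be the kernel of $\Sy Q(W)\to\gr\,CH(W)$. Its elements in $\Sy^rQ(W)$ are the \emph{relations of order} $r$; necessarily $r\geq2$. An embedding $W_1\sqcup W_2\to W$ induces a map
\begin{equation}\label{rel}
\Rel(W)\to\Rel(W_1)\otimes\Sy Q(W_2)+\Sy Q(W_1)\otimes\Rel(W_2).
\end{equation}

We use the following $h$--principles. On domains of homotopy dimension at most $n$, almost complex structures may be treated as stable complex structures.
\begin{itemize}
\item[(H1)] Isotopy classes of embeddings of a subcritical domain correspond to homotopy classes of maps covered by complex isomorphisms of tangent bundles. This is Gromov's $h$--principle for subcritical isotropic embeddings, applied to the cores of the handles \cite{Gr,EMi}.
\item[(H2)] For $n\geq3$, each formal Legendrian isotopy class of links contains a loose link, unique up to Legendrian isotopy \cite{Mu}.
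\item[(H3)] For $n\geq3$, an almost complex cobordism with handles of index $\leq n$ and given contact negative boundary has a flexible Weinstein structure, unique up to homotopy \cite[Chapters 13 and 14]{CE}.
\item[(H4)] A smooth codimension zero embedding of a flexible domain in a complete Liouville manifold, together with a homotopy between the two almost complex structures, can be deformed to an exact symplectic embedding \cite{EM}.
\end{itemize}

Our first lemma concerns cobordisms whose two boundaries touch.

\begin{lem}\label{touch}
Let $M_\pm$ be cross-sections of the two ends of a completed exact cobordism with Liouville form $\lambda$, and let $M_-$ lie weakly below $M_+$. Assume that the complex structures on the contact planes correspond under the Liouville flow near $M_+\cap M_-$. Let $O$ be the interior of $M_+\cap M_-$ in $M_+$. There are a function $s$ and a tame $J$, cylindrical with coordinate $s$ on $\{|s|\geq1\}$ and over $O$, with the following properties.
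\begin{itemize}
\item[(i)] $\Phi$ does not increase action. On a curve whose positive end has action $T$, the integral of $e^{-s}\lambda$ over each level of $s$ is at most $T$.
\item[(ii)] Modulo polynomials in orbits shorter than $\gamma$, we have $\Phi(\gamma)=\gamma$ if $\gamma\subset O$, and $\Phi(\gamma)=0$ if $\gamma\not\subset M_-$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z$ be the Liouville field and $s_\pm$ the signed flow time from $M_\pm$, with $s_\pm=\mp\infty$ where undefined. Thus $s_+\leq s_-$. Choose $f$ vanishing on $(-\infty,-1]$ and strictly convex on $(-1,1)$, with $f(t)-f(-t)=t$. Put $s=f(s_+)-f(-s_-)$ and $\beta=e^{-s}\lambda$. Then $0\leq Zs\leq1$, and $Zs=1$ exactly where $|s|\geq1$ or $s_+=s_-$.

Near $\{Zs=1\}$ choose a compatible $J$ preserving $\ker ds\cap\ker\lambda$, with $JZ\in\ker ds$ and $\beta(JZ)=1$. Where $Zs<1$, the forms $d\lambda-t\,ds\wedge\lambda$ are symplectic for $0\leq t\leq1$. Hence the complex structures tamed by both $d\lambda$ and $d\beta$ form a nonempty contractible space \cite{MNW}, and we extend $J$ within it.

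Now $d\beta\geq0$ on complex lines, which gives (i). A curve of zero $d\beta$--energy covers the cylinder over an orbit in $M_+\cap M_-$. Trivial cylinders over $O$ are regular, so (ii) follows.
\end{proof}

Suppose that $\det\xi$ is trivialized outside a compact set $S$, which supports the relative Chern form $\rho$. Orbits outside $S$ have integer degrees $|\gamma|=\mu_{CZ}(\gamma)+n-3$, and a curve $u$ with such ends has index
\begin{equation}\label{index}
|\gamma^+|-\sum|\gamma^-|+2\int u^*\rho .
\end{equation}
The next lemma bounds the last term. We use the metric $\alpha^2+d\alpha(\cdot,J\cdot)$ on $M$.

\begin{lem}\label{area}
Let $\pr$ map a neighbourhood of $S$ to a Riemannian manifold, with $|d\,\pr|\leq C$ on $S$. Suppose that every loop $\gamma$ which meets $S$, satisfies $\alpha(\dot\gamma)=1$ and has period $\ell\leq L$ obeys
\begin{equation}\label{loop}
\int|\dot\gamma-R|\geq c\,\ell .
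\end{equation}
Let $u$ be a proper holomorphic curve in the product of an interval with $M$, whose levels have $\alpha$--length at most $L$. Then the area of $\pr\circ u$ over $S$ is at most $C^2(1+c^{-1})\int u^*d\alpha$.
\end{lem}

\begin{proof}
Away from the isolated critical points of $s\circ u$, give the domain the conformal metric with $|ds|=1$. The levels of $s$ are then parametrized by $\alpha$--length. Let $f$ be the norm of the $\xi$--component of $du$. Then $u^*d\alpha=f^2\,d\mathrm{vol}$, the Jacobian of $\pr\circ u$ is at most $C^2f(1+f)$, and $f=|\dot\gamma-R|$ along a level loop. On a loop meeting $S$ we have $c\ell\int f\leq(\int f)^2\leq\ell\int f^2$. Integrate over $s$.
\end{proof}

\section{Stabilizations}\label{stab}

Let $(V^{2n-2},\lambda)$ be a connected Liouville domain with Liouville field $Z$. Near $B=\partial V$ write $\lambda=r\lambda_B$, where $\lambda_B$ is nondegenerate with least period $T_B$. Choose a Morse function $h\colon V\to[0,1]$ such that:
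\begin{itemize}
\item $h=1-r$ on a collar of $B$, $h>0$ in the interior, and $h-Zh>0$;
\item $-h$ is self-indexing and has no local maximum in the interior.
\end{itemize}
For instance, $h$ may be $C^1$--close to a constant outside a larger collar. Let $\ind$ denote the Morse index for $-h$. With $\theta=\arg z/2\pi$, put
\[
W_\e=\{\pi|z|^2\leq\e h\}\subset V\times\C,\qquad M_\e=\partial W_\e,\qquad\alpha_\e=\lambda+\e h\,d\theta .
\]
These are models of $W_0=V\times\D$, and the Liouville flow identifies their boundaries. If $\iota_{X_h}d\lambda=dh$, then
\[
R=(\e^{-1}\partial_\theta+X_h)/(h-Zh).
\]
We take $\e$ incommensurable with the periods of $\lambda_B$. Let $\pr$ be the projection to $V$.

We choose $J$ invariant under rotation and, outside the collar, independent of $\e$ as a structure on $TV\cong\xi$. On the collar, let $J$ preserve $\ker\lambda_B$ and send $\partial_r$ to $a(r)\tilde R_B$, where $\tilde R_B\in\xi$ lifts the Reeb field of $B$. Here $h/4\pi\leq a\leq1$, and $a=\e/4\pi r$ near $B$. The latter condition makes $J$ smooth along $B$, and makes
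\[
w=e^{2\pi s/\e}z
\]
holomorphic near $\R\times B$. Since $|\partial_r|^2=a/h$ and $|\tilde R_B|^2=1/ah$, the norm $|d\,\pr|$ is bounded independently of $\e$.

A \emph{presented domain} $W$ is obtained from some $W_0=V\times\D$ by attaching $n$--handles along a link $\Lambda$, possibly empty, which is loose in the slab $\Sigma=\{z\neq0,\ |\theta|<1/4\}\subset\partial W_0$. Every flexible domain can be presented with $V$ Weinstein. Indeed, its subcritical part splits \cite[Section 14.4]{CE}. The attaching link generically misses the spine of the page $\{\theta=1/2\}$, so (H2) moves it into $\Sigma$. From now on $V$ is Weinstein whenever $\Lambda\neq\emptyset$.

A contact form on $\partial W$ is \emph{$k$--adapted} if its Reeb field is positively transverse to the page $\{\theta=1/2\}$, and near $B$ it is a constant multiple of some $\alpha_\e$ with $k\e<T_B$. The \emph{level} of an orbit off $B$ is its intersection number with this page, which is nonnegative. Let $\cA_{\leq k}$ be generated by the orbits off $B$ of level at most $k$. Linking with $B$ was used in a similar way in \cite{Ya}; see also \cite{CF}.

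\begin{lem}\label{level}
$\cA_{\leq k}$ is a sub-DGA. Its homology $CH_{\leq k}(W)$ does not depend on the $k$--adapted form.
\end{lem}

\begin{proof}
In trivial cobordisms we use structures $J$ for which $\R\times B$ is holomorphic. Consider a curve whose positive end has level at most $k$. At a negative end on an orbit of $\lambda_B$ of period $T$ we have $z\to0$, so $w$ has a zero of order $>T/\e>k$. The level of the positive end is the sum of these orders, of the levels of the other negative ends, and of the positive intersections with $\R\times B$. So there is no end on $B$, and the total level does not increase. Hence all maps and homotopies in Pardon's invariance proof preserve $\cA_{\leq k}$.
\end{proof}

\begin{lem}\label{exhaust}
The map $\varinjlim_kCH_{\leq k}(W)\to CH(W)$ is onto. There is $\eta_0=\eta_0(V,h)>0$ such that it kills no nonzero class which is represented in $\cA^{<\eta_0}$ for a form obtained from some $\alpha_\e$ by surgery in $\Sigma$.
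\end{lem}

We shall see that every class has such a representative, so the map is an isomorphism.

\begin{proof}
Put $V_t=\{r\leq t\}$ in the completion of $V$, and let $\D(\e)$ have area $\e$. Let $W(t,\e)\subset V_t\times\D(\e)$ be the image of $W_{\e/t}$ under the Liouville flow for time $\log t$. Put $c=\min(h-Zh)$ and $\eta_0=cT_B/4$. After any surgery in $\Sigma$, an orbit of level $k$ on $\partial W(t,\e)$ has action at least $kc\e/2$, and orbits in $B$ have action at least $tT_B$. Therefore
\begin{equation}\label{star}
\cA^{<2t\eta_0}\subset\cA_{\leq k}\quad\text{for some $k$ for which the form is $k$--adapted.}
\end{equation}

Let $W'$ be $W_\e$ with its handles. Choose $1/2<r_1<r_2<1$ so that the surgery takes place over the interior of $V_{r_1}$. We claim that for any $t>1$, some $V_t\times\D(\e')$ embeds exactly in $W_\e$ by a map which is the identity over $V_{r_1}$ and sends the rest close to $(V_{r_2}\setminus V_{r_1})\times0$.

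This is Nash's twisting, as in \cite{Gr}. Identify $V_{t+1}$ with $V_{r_2}$ by compressing the collar beyond $r_1$, and let $\lambda'$ be the resulting Liouville form. The segment from $\lambda$ to $\lambda'$ consists of primitives of symplectic forms. So we can pass from $\lambda$ to $\lambda'$ through such primitives by adding finitely many small forms $b^2dg$, with $b$ supported in $\{r>r_1\}$. The graph
\[
x\mapsto\big(x,\ b\,e^{2\pi iNg}/\sqrt{\pi N}\big)
\]
realizes one such step inside an arbitrarily thin product, and its normal bundle is trivial. The symplectic neighbourhood theorem allows us to iterate, which proves the claim.

Let $W''$ and $W'''\subset W'\cap W''$ be $W(t,\e')$ and $W(r_1,\e'')$, with $\e''\ll\e'$, together with thin neighbourhoods of the cores of the handles. The claim gives an embedding $W''\to W'$ which restricts to the inclusion on $W'''$. So its cobordism map $\Psi$ induces the canonical isomorphism on $CH$. Also $\Psi$ does not increase action. As $t$ is arbitrary, \eqref{star} gives surjectivity.

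Now let $x\in\cA^{<\eta_0}(\partial W')$ be a boundary. For large $t$, the cycle $\Psi(x)$ is zero in the direct limit, by \eqref{star}. The images of $x$ and $\Psi(x)$ under the two inclusions of $W'''$ are homologous in $\cA^{<\eta_0}(\partial W''')$. By \eqref{star} again, $x$ is zero in the direct limit.
\end{proof}

Fix open sets $U'\Subset U\subset V$, possibly empty, and a trivialization of $\det TV$ on $U$ and near the critical points of $h$. A \emph{modification} of $M_\e$ is a change of the manifold, the form and $J$ over $U'$, across which the trivialization extends.

\begin{lem}\label{grading}
There is $\eta\in(0,\eta_0)$, independent of $\e$, such that $\cA^{<\eta}$ is a $\Z$--graded DGA for $M_\e$ and all its modifications. The following cobordism maps can be chosen to be graded on $\cA^{<\eta}$:
\begin{itemize}
\item[(i)] those of Lemma~\ref{touch} between modifications, when the cobordism lies over $U'$ and the trivialization extends across it;
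\item[(ii)] those of $W_\e\setminus W'$, where $W'$ is empty, lies over $U'$, or is a slightly shrunk copy of $W_{\e'}$ with $\e'<\e$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho$ be the relative Chern form on $V$, and let $S$ be the preimage of its support. The field $\pr_*R$ is independent of $\e$ and vanishes only at critical points. Consider a loop through $S$ with $\ell\leq\eta$ and $\int|\dot\gamma-R|\leq\ell$. Its projection stays in a ball of radius $O(\eta)$ disjoint from $U'$, on which $\pr_*R$ is close to a nonzero constant. Since the projection closes up, \eqref{loop} holds with a uniform $c$.

In particular, orbits of action $<\eta$ miss $S$. By Lemma~\ref{area}, the cylindrical parts of a curve of action $<\eta$ contribute $O(\eta)$ to $\int\rho$. The remaining part has symplectic area $O(\eta)$. It too contributes $O(\eta)$, provided that
\[
|\pr_*v|^2\leq C\,\omega(v,Jv)
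\]
over the support of $\rho$, with $C$ uniform. This is clear in case (i). In case (ii) it holds along the boundary, and also for a product structure. It defines a geodesically convex set of compatible structures, so some rotation-invariant $J$ satisfies it everywhere. For small $\eta$ the integer $\int\rho$ in \eqref{index} therefore vanishes.
\end{proof}

Fix $D$. For small $\e$ the field $X_h$ has no nonconstant orbit of period at most $D\e$. Then $\cA_{\leq D}(M_\e)$ is generated by the $k$--fold circles $\gamma_p^k$, $k\leq D$, over the critical points $p$. They have action $k\e h(p)<\eta$ and degree
\[
|\gamma_p^k|=2(n+k-2)-\ind\,p>0 .
\]
The differential has no constant term, since $M_\e$ is fillable.

\begin{lem}\label{morse}
There are arbitrarily small $\e$ for which the linear part of the differential on $\cA_{\leq D}(M_\e)$ preserves levels and is, in each level, a nonzero multiple of the Morse coboundary of $-h$.
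\end{lem}

\begin{proof}
We first show that a curve with positive end $\gamma_p^k$ has no negative end over a point $q$ with $h(q)>h(p)$. Fix a short interval of regular values just above $h(p)$. By Lemma~\ref{area} and the proof of Lemma~\ref{grading}, the projected area over it is $O(\e)$. So for some $c$ in the interval, the loops over $\{h=c\}$ have projected length $O(\e)$, and $\lambda$ has integral $O(\e^2)$ on them. Let $\gamma_{q_j}^{k_j}$ be the ends over $\{h>c\}$. Stokes' theorem on that part of the curve gives
\[
0\leq O(\e^2)+\e\sum k_j\,(c-h(q_j)).
\]
For small $\e$ there are thus no such ends.

A linear term from $\gamma_p^k$ to $\gamma_q^l$ therefore has $\ind\,q\geq\ind\,p$ and $l\leq k$. The grading gives $\ind\,q=\ind\,p+1-2(k-l)$. Hence $l=k$, and the buildings counted are unbroken cylinders disjoint from $\R\times B$. On the collar, $\lambda_B-\e\,d\theta=-df\circ J$ for an increasing function $f(r)$, which is thus plurisubharmonic. So these cylinders avoid the collar.

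We finish with the covering argument of \cite[Section 7]{Ya}. Rotation-invariant cylinders correspond to gradient lines of $h$ for the metric $d\alpha(\cdot,J\cdot)$, which we choose to be Morse--Smale. For small $\tau$, those of level one in $M_\tau$ are regular, because the linearized operator is invertible on the nonzero Fourier modes \cite{SZ}. The space of level one cylinders in $M_\tau$ between points of adjacent index is compact, and its rotation-fixed points are isolated. Hence its other points have stabilizers of bounded order.

Take $\e=\tau/(N\cdot D!)$. The $(\tau/k\e)$--fold cover of a level $k$ cylinder in $M_\e$ lifts to a level one cylinder in $M_\tau$, with stabilizer of order at least $N$. For large $N$ it is therefore invariant and regular, and so is the original cylinder. The signs are those of Morse theory, as usual \cite{Bo}, and the weight depends only on $k$.
\end{proof}

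\begin{theo}\label{product}
For $W_0=V\times\D$, the algebra $CH_{\leq k}(W_0)$ is obtained from $CH_{\leq k-1}(W_0)$ by freely adjoining $H^*(V)u_k$. Hence $CH(W_0)\cong\Sy(\bigoplus_kH^*(V)u_k)$.
\end{theo}

\begin{proof}
Two disjoint discs give an embedding $W_0\sqcup W_0\to W_0$ which is isotopic to the identity on each component. We apply Hopf's argument. If $r$ is the least order of a relation, then by \eqref{rel} the polarization of that relation in $\Sy^{r-1}Q\otimes Q$ vanishes. So $\Rel(W_0)=0$.

Assume that $CH_{\leq k-1}$ is free, and work in the graded DGA of Lemma~\ref{morse} for any $D\geq k$. By Lemma~\ref{grading}, the augmentation of the filling is the projection to degree zero. Taking linear parts identifies the indecomposables of $CH_{\leq k-1}$ with the linearized homology of $\cA_{\leq k-1}$, which injects into that of $\cA_{\leq D}$. As $D$ is arbitrary, these indecomposables inject into $Q(W_0)$. Since $\Rel(W_0)=0$, the map $CH_{\leq k-1}\to CH$ is injective.

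If $x$ is a Morse cocycle of level $k$, then $dx$ lies in $\cA_{\leq k-1}$, and by injectivity it bounds there. So $x$ becomes a cycle after adding an element of $\cA_{\leq k-1}$. Do this for a basis of $H^*(V)$. The remaining generators of level $k$ can be replaced by pairs $y,dy$, which generate an acyclic tensor factor.
\end{proof}

Write $Q_{\leq k}(W_0)\subset Q(W_0)$ for the indecomposables of $CH_{\leq k}$. By Lemma~\ref{grading}(ii), the gradings defined by different $\e$ agree, so $Q(W_0)$ is $\Z$--graded once $h$ is fixed. We do not claim that arbitrary embeddings preserve this grading. For the ball $\B$ we write $P=Q(\B)=\bigoplus_k\Q u_k$.

\begin{lem}\label{rank}
Let $V_1,\dots,V_l$ be connected sub-handlebodies of a Weinstein domain $V$. Restriction maps $Q_{\leq D}(V\times\D)$ to $\bigoplus_jQ_{\leq D}(V_j\times\D)$. In each parity, its rank is at least $D$ times that of $H^*(V)\to\bigoplus_jH^*(V_j)$.
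\end{lem}

\begin{proof}
Choose $-h$ Lyapunov for $Z$, with critical values so close together that action orders the $\gamma_p^k$, $k\leq D+1$, first by level. Obtain $h_j\leq h$ by cutting $h$ off near $\partial V_j$, and apply Lemma~\ref{touch}. The resulting map preserves each $\cA_{\leq k}$. On $Q_{\leq k}/Q_{\leq k-1}=H^*(V)$ it is ordinary restriction plus terms which raise the cohomological degree. The rank of a filtered map is at least that of its associated graded map.
\end{proof}

\section{Reeb dynamics after loose surgery}\label{dyn}

From now on $n\geq3$ and $m=n-1$. A link of Legendrian spheres is \emph{generic} if it misses the closed orbits and its chords are nondegenerate with distinct endpoints. We use the following description of surgery \cite{BEE}, \cite[Theorem 1.2]{Ek}. Given a generic bound $L$, attach sufficiently thin handles, changing the form only near the link. The orbits of action at most $L$ are then the old ones, together with one nondegenerate orbit for each cyclic word $c_1\cdots c_l$ of chords of total length at most $L$. Its action is close to that length, and its degree is $\sum|c_j|+n-3$.

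Raising degrees by zig-zags, and arranging the resulting forms in a decreasing sequence, are ideas of Lazarev \cite{La}. We need the following versions.

\begin{lem}\label{zig}
Given $K$ and disjoint finite sets $S_\pm\subset S^m$, there is a loose Legendrian sphere in $J^1S^m$, formally isotopic to the zero section, all of whose chords have positive degree. It agrees with the zero section near $S_\pm$, and its Maslov potential is $0$ on $S_-$ and $2K$ on $S_+$.
\end{lem}

\begin{proof}
Enlarge $S_+$ to be nonempty. Through each of its points pass a small hypersurface $T^{m-1}\subset S^m$. Over its collar, replace the zero section by $T^{m-1}\times\Gamma$. Here $\Gamma\subset J^1\R$ has $K$ zig-zags raising the potential, followed by a flat piece and $K$ zig-zags lowering it. Each zig-zag has one chord, of degree one. After a small perturbation, the chords of the product have degrees between $1$ and $m$. The product contains a loose chart.

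As $\Gamma$ has rotation number zero, it is Legendrian regularly homotopic to the zero section relative to its ends. The double points of the product homotopy are removed by a $C^1$--small push in a direction cotangent to $T^{m-1}$. This gives a formal isotopy.
\end{proof}

Let $\sigma_t$ scale the fibres of $J^1S^m$ by $e^t$, and let $\alpha=dz-p\,dq$.

\begin{lem}\label{shrink}
For each $\kappa\in(0,1)$ and each neighbourhood $\cU$ of the zero section, there is a contact isotopy $\phi_t$, $t\geq0$, supported in $\cU$, with $\phi_t^*\alpha\leq e^\kappa\alpha$ and with $\phi_t=\sigma_{-t}$ on a fixed smaller neighbourhood $\cU'$.
\end{lem}

\begin{proof}
Put $\varrho^2=z^2+|p|^2$. Let $g(\log\varrho)$ increase from $0$ near the zero section to $1$ outside $\cU$, with $g'\leq\kappa/2$. The flow $\psi_t$ of the contact Hamiltonian $zg$ satisfies $\frac{d}{dt}\log\varrho=g$, and expands $\alpha$ at a rate at most $g+g'$. So $\phi_t=\sigma_{-t}\psi_t$ expands it at a rate at most $g-1+g'$. This is positive only where $g>1-\kappa/2$, and there it is at most $2\,dg/dt$.
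\end{proof}

\begin{prop}\label{limit}
Let $\Lambda$ be a generic link in a closed nondegenerate $(M,\alpha)$. Let $M'$ be the surgery on a loose link which is formally isotopic to $\Lambda$ within a standard neighbourhood. There are forms $\alpha_1\geq\alpha_2\geq\cdots$ on $M'$, obtained from $\alpha$ by surgeries in neighbourhoods $\cU_i$ shrinking to $\Lambda$, such that as an algebra
\[
\varinjlim\cA(M',\alpha_i)=\cN\otimes\Sy(\text{good orbits of }\alpha).
\]
Here the maps are those of Lemma~\ref{touch}, and $\cN=\varinjlim\cA^{<a}(M',\alpha_i)$ for every small $a>0$. The same surgeries can be used for countably many jointly generic triples $(M,\alpha,\Lambda)$ with a common germ along $\Lambda$, each from some index on.
\end{prop}

\begin{proof}
Fix generic numbers $L_i\nearrow\infty$. Step $i$ consists of the following choices, in this order.

(1) Choose $\cU_i$ disjoint from the orbits of action at most $L_i$. Let $\Gamma_i$ be the union of $\cU_i$, these orbits, and the trajectories of length at most $L_i$ with both ends on $\cU_i$. For small $\cU_i$, this set lies in a regular neighbourhood of the union of $\Lambda$ with finitely many chords and orbits. Trivialize $\det\xi$ there, compatibly with the earlier steps.

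Condition \eqref{loop} holds for $L=L_i$ and the support $S$ of the Chern form, with a constant independent of any change inside $\cU_i$. It holds for very short loops, since they lie in a flow box. If it failed for longer ones, a limit would be a closed orbit, or a trajectory with ends on $\cU_i$, of length at most $L_i$ and meeting $S$. This is impossible because $S$ misses $\Gamma_i$.

By Lemmas~\ref{touch} and \ref{area}, there is thus a constant $C_i$, independent of changes inside $\cU_i$, with the following property. A building with positive action $T\leq L_i$ satisfies $2|\int\rho|\leq C_i\int d\alpha$ in a symplectization, and $2|\int\rho|\leq C_iT$ in a cobordism supported over $\cU_i$. Define the \emph{weight} of an orbit to be its degree plus $C_i$ times its action. By \eqref{index}, the differential does not increase the total weight. Enlarge $C_i$ so that the old orbits of action at most $L_i$ have positive weight.

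(2) Choose $m_i$ larger than those weights, and larger than $|\gamma|+(C_{i-1}+C_i)L_{i-1}$ for all orbits $\gamma$ of $\alpha_{i-1}$ of action at most $L_{i-1}$.

(3) Replace $\alpha$ by $e^{\kappa_i\chi_i}\alpha$, where $\chi_i$ is a cut-off function supported in $\cU_i$ and equal to $1$ near $\Lambda$. We take $\kappa_i<\kappa_{i-1}/2$ very small, and assume $\cU_i\subset\{\chi_{i-1}=1\}$.

(4) Insert the spheres of Lemma~\ref{zig}, with $S_-$ and $S_+$ the initial and terminal points of the chords of length at most $L_i$. Scale them down a long way. The chords of length at most $L_i$ are now the old \emph{long} ones and the \emph{short} ones of the lemma. Choose $K$ so that all long chords have degree $>m_i$. Attach thin handles to obtain $\alpha_i$.

We check that the forms can be nested. Suppose that the link of step $i-1$ was scaled into the set $\cU'$ which Lemma~\ref{shrink} gives for $\kappa_{i-1}/2$ and $\{\chi_{i-1}=1\}$. By (H2), a contact isotopy in $\cU'$ takes it, with a standard neighbourhood, to a scaled copy of the link of step $i$. Follow this by $\phi_t$ for any large $t$. The composite expands $\alpha$ by at most $e^{\kappa_{i-1}/2}$, so it pulls the new form of (3) back below the previous one. Take the new handles to be thin neighbourhoods of the old cores. Then $\alpha_i\leq\alpha_{i-1}$, with equality outside $\cU_{i-1}$.

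All orbits of $\alpha_i$ of action at most $L_i$ have positive weight. Those of weight at most $m_i$ therefore generate a sub-DGA $\cB_i$. By (2), it contains the images of all orbits of $\alpha_{i-1}$ of action at most $L_{i-1}$. Hence $\varinjlim\cB_i$ is the whole direct limit.

The new generators of $\cB_i$ are words of at most $m_i$ short chords, and by scaling in (4) we make their actions tend to zero. On old orbits the maps $\cB_{i-1}\to\cB_i$ are unitriangular, by Lemma~\ref{touch}(ii). This gives the formula. For the last assertion, let step $i$ take account of the first $i$ triples.
\end{proof}

A curve of action $T$ has area $O(T)$ over each unit interval of $s$. By monotonicity, for small $T$ it cannot cross a fixed shell around a component of $\Lambda$. So $\cN$ is a connected $\Z$--graded DGA, and it is a tensor product over the components $\Lambda_a$. We obtain a graded algebra and a map
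\[
N=H(\cN)=\bigotimes_aN_a,\qquad\nu\colon N\to CH(M').
\]

\begin{lem}[Excision]\label{exc}
Suppose that the Liouville flow of an exact cobordism from $M_-$ up to $M_+$ carries $\Lambda_-$ onto $\Lambda_+$. Then restriction $CH(M'_+)\to CH(M'_-)$ is covered, through $\nu$, by a graded isomorphism $N_+\to N_-$. Restriction to the surgery on a sublink is covered by a map which is an isomorphism on the factors of the sublink and kills the positive degree parts of the others.
\end{lem}

\begin{proof}
By the Legendrian neighbourhood theorem we may assume that $M_\pm$ coincide near the link. Push $M_-$ down away from the link, until it lies weakly below both $M_-$ and $M_+$. Use the same surgeries for the three hypersurfaces. For small $a$, the maps of Lemma~\ref{touch} are unitriangular on $\cA^{<a}$, and they are graded by monotonicity. They commute with the maps of the direct systems up to homotopies within $\cA^{<a}$. This proves the first statement.

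For the second, apply the same argument to the cobordism formed by the omitted handles. A short orbit near an omitted component maps to a constant, which is zero because the orbit has positive degree.
\end{proof}

Now let $W$ be a presented domain. A generic projection of $\Lambda$ to $V$ is an immersion with double points which misses the critical points. So $c_1$ vanishes on a regular neighbourhood $U$ of the image. Choose a smaller neighbourhood $U'$.

For each $D$ choose $\e$ as in Lemma~\ref{morse}, with $D\e<\eta$. By (H2), a contact isotopy in $\Sigma$ moves $\Lambda$ to a generic link over $U'$ in $M_\e$. Pulling back $\alpha_\e$, we get $D$--adapted forms on $\partial W_0$, and we may give them a common germ along $\Lambda$. Apply Proposition~\ref{limit} to all of them at once.

Short words have level zero. By Lemmas~\ref{level} and \ref{grading}, for $k\leq D$ the algebra $CH_{\leq k}(W)$ is the homology of a connected graded DGA
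\begin{equation}\label{big}
\cN\otimes\Sy(\gamma_p^j:j\leq k).
\end{equation}
In particular every class is represented in $\cA^{<\eta_0}$, so $CH(W)=\varinjlim CH_{\leq k}(W)$. Also $N=CH_{\leq0}(W)$. Its grading is independent of $D$, by the proof of Lemma~\ref{exc} with an adapted form on the third hypersurface.

\begin{prop}\label{model}
For each $D$ there is a connected graded DGA $\cM=\Sy(Y\oplus G)$, called a \emph{model} of $W$, with the following properties.
\begin{itemize}
\item[(i)] $\Sy Y$ is a minimal sub-DGA with homology $N$, the space $G$ is a copy of $Q_{\leq D}(W_0)$, and $dG\subset Y\cdot\cM$. For $k\leq D$, the sub-DGA $\cM_{\leq k}=\Sy(Y\oplus G_{\leq k})$ has homology $CH_{\leq k}(W)$.
\item[(ii)] On any given finite set of cycles, restriction to $W_0$ is the quotient $\cM\to\Sy G$ followed by a graded, level-preserving isomorphism $\psi\colon\Sy G\to CH_{\leq D}(W_0)$. In particular the augmentation of the filling is the projection to degree zero.
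\item[(iii)] Let $\cM'=\Sy(Y'\oplus G)$ be the model of a sublink. Each sub-DGA of $\cM$ generated by $G$ and a finite part of $Y$ has a graded map to $\cM'$, which takes $Y$ into $\Sy Y'$ and induces an automorphism of $\Sy G$.
\item[(iv)] A DGA map from a finitely generated DGA to $\cA(\partial W)$ can be replaced by one to $\cM_{\leq k}$, for all large $k$ and all $D\geq k$, without changing the induced map to $CH(W)$. Conversely, a map to $\cM_{\leq k}$ can be replaced by one to $\cA(\partial W)$.
\end{itemize}
\end{prop}

\begin{proof}
The map of the $i$-th surgery cobordism is graded, kills the short words, and is unitriangular on the $\gamma_p^j$. It thus identifies the quotient of \eqref{big} by the positive degree part of $\cN$ with $\cA_{\leq k}(M_\e)$. Take a minimal model of $\cN$ and extend it, level by level, to a relative minimal model of \eqref{big}. By Theorem~\ref{product} its fibre is $\Sy G$ with zero differential. This gives (i).

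A finitely generated part of $\cM$ maps to a finite stage of the direct system. Compose this map with the map of the handle cobordism at that stage, for all the handles or for the omitted ones. This gives (ii) and (iii). For (iv), use the map $\Psi$ in the proof of Lemma~\ref{exhaust} and then the maps of Lemma~\ref{level}. In (iii) and (iv) we also use that maps from Sullivan algebras lift, up to homotopy, through quasi-isomorphisms.
\end{proof}

Let $\delta\colon G\to Y$ be the linear part of $d$. Let $\cZ\subset\ker\delta$ be the graded space of $G$--components of linear parts of cycles. Put
\[
\cL(W)=\mathrm{im}\big(Q(W)\to Q(W_0)\big).
\]
By (ii), $\cL(W)$ is graded, and in any bounded range of degrees $\psi(\cZ)=\cL(W)$ for large $D$.

\section{Flexible handles}\label{handles}

Let $A$ be the flexible domain $S^n\times D^n$, with the almost complex structure induced by its standard embedding in $\B$. Let $E$ be the flexible domain $S^n\times S^n\setminus\mathrm{int}\,D^{2n}$, with the standard stable framing. It is obtained from $\B$ by surgery on a Hopf link, each component of which gives a copy of $A$.

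For simply connected domains with $c_1=0$, such as these, all restrictions preserve the usual grading. A model then computes $CH$ in a range of degrees which grows with $D$.

Let $\sT(W)$ be the graded dual of $Q(W)$. We regard a relation of order $r$ as an $r$--linear form on $\sT(W)$. For a subdomain $W'$ we also write $\sT(W')$ for its image in $\sT(W)$. By \eqref{rel} we have:
\begin{itemize}
\item[($*$)] Let $W_1\sqcup W_2\subset W$ with $\sT(W)=\sT(W_1)+\sT(W_2)$. Let $p$ be a relation of $W$, and suppose that $W_1$ and $W_2$ have no relation of lower order, or none of lower degree. Then $p$ vanishes whenever one argument is in $\sT(W_1)$ and another is in $\sT(W_2)$.
\end{itemize}

\begin{prop}\label{N}
Each $N_a$ is free on one generator in each degree $n-4+2k$, $k\geq1$.
\end{prop}

\begin{proof}
Let $F=D^*S^m\times\D$. The symplectization of a neighbourhood of $\Lambda_a$ contains a small copy of $F$. After an exact change of the Liouville form in the $\D$--direction, the flow carries the zero section of a page of $\partial F$ to $\Lambda_a$. By excision, $N_a$ is the algebra of a loose sphere $a_3\subset\partial F$ which is formally isotopic to that zero section.

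By (H3), attaching a handle along $a_3$ gives $\B$. In its model $G=H^*(S^m)\otimes P$, while the linearized homology $\ker\delta\oplus\mathrm{coker}\,\delta$ is $P$. The map $Q(\B)\to Q(F)$ is injective, since $F$ contains a ball. So $\ker\delta$ contains a copy of $P$. Hence $\delta$ is onto and identifies $Y$ with $G/P$, which gives the stated degrees.

It remains to prove freeness. In the boundary of this ball choose a split link $a_1\cup a_2$ which produces $A\natural A$, such that each $a_j$ links the belt sphere of $a_3$ once. Regard $a_1,a_2,a_3$ as a loose link in $\partial F$. Let $A_{ij}\subset A\natural A$ be $F$ with the handles $a_i$ and $a_j$.

Attaching any single $a_i$ to $F$ gives a ball. In its boundary the other two spheres have linking number zero, because $A\natural A$ has zero intersection form. So they form a split link, by \cite{Ha} and (H2). Thus any two of $A_{12},A_{13},A_{23}$ are, after isotopy, the summands of a boundary connected sum decomposition of $A\natural A$.

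All these domains embed in $\B$ by (H4), so in their models over a ball the generators $P$ can be chosen closed. Hence
\[
CH(A_{ij})\cong N_a\otimes\Sy P,\qquad CH(A\natural A)\cong N_a\otimes N_a\otimes\Sy P .
\]
By excision, any two of the three spaces $\sT(A_{ij})$ span $\sT(A\natural A)$. Let $p$ be a relation of least order. By ($*$), it vanishes when one argument lies in one of the three spaces and a second lies in either of the other two. Those two span, so $p=0$. Therefore $N_a$ is free.
\end{proof}

So $dY=0$ in every model, and $N=\Sy Y$. We record two further facts about a presented domain $W$.

First, every generator of $\cM$ has degree at least $n-2$, and those of level $k$ have degrees between $n-3+2k$ and $2n-4+2k$. A product involving a generator of level $>k$ therefore has larger degree than any element of $G_{\leq k}$. Hence
\begin{equation}\label{low}
\text{each element of }\cZ_{\leq k}:=\cZ\cap G_{\leq k}\text{ is the linear part of a cycle in }\cM_{\leq k}.
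\end{equation}

Second, a copy of $V\times\D$ placed along the ray $\theta=1/2$ gives an embedding $W\sqcup W_0\to W$, and so a map $CH(W)\to CH(W)\otimes CH(W_0)$. Pair the second factor with a functional $v$ on $Q(W_0)$. This gives a derivation $\partial_v$ of $CH(W)$ such that
\begin{equation}\label{der}
\partial_v\circ\nu=0,\qquad\partial_vx\equiv v(x|_{W_0})\pmod I\quad\text{for }x\in I .
\end{equation}
The first identity follows from excision.

Call $W$ \emph{perfect} if $\cL(W)=Q(W_0)$.

\begin{lem}\label{crit}
$W$ is perfect if and only if $\Sy Y\to\gr\,CH(W)$ is injective. Boundary connected sums of perfect domains are perfect.
\end{lem}

\begin{proof}
If $W$ is perfect, then by \eqref{low} each $CH_{\leq k}(W)$ is free on $Y\oplus G_{\leq k}$, and the map is injective.

Otherwise choose a model and an element $x\in G\setminus\cZ$ of least degree. Replace the generators of $G$ of lower degree by cycles $z_j$. Then $dx$ is a nonzero polynomial in $Y$ and the $z_j$, whose part of lowest order vanishes in $\gr\,CH(W)$. By \eqref{der} we may differentiate this part with respect to the $z_j$, until we reach a nonzero element of $\Sy Y$ which vanishes in $\gr\,CH(W)$.

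The last assertion follows from the criterion and excision.
\end{proof}

\begin{prop}\label{E}
$E$ is perfect.
\end{prop}

\begin{proof}
For even $n$ all generators are even, so $d=0$. Let $n$ be odd, so that $Y$ is odd and $P$ is even. It suffices to treat $W=E_1\natural E_2$, with each $E_j$ a copy of $E$. In the notation of Proposition~\ref{N}, we obtain $W$ from $A\natural A$ by attaching handles along meridians $b_1,b_2$ of $a_1,a_2$. Here $E_j$ is $A_{j3}$ with the handle $b_j$.

The four copies of $A$ in $E_1$ and $E_2$ detect $Y$, so $\delta=0$. Suppose that $x\in P\setminus\cZ$ has least degree. As above, the part of lowest order of $dx$ is a nonzero odd relation $p$, of order $r\geq2$. We work in degrees less than that of $p$.

Consider any decomposition $W=W_1\natural W_2$ into balls with $n$--handles. In our range of degrees the elements of $P$ are closed in all three models, so the three algebras are free. By excision, the odd part $\sT^-$ of $\sT(W)$ is $\sT^-(W_1)\oplus\sT^-(W_2)$. The even part lies in both $\sT(W_j)$, so by ($*$) the form $p$ depends only on odd arguments. Hence $r$ is odd, and $r\geq3$. Let $\varpi$ be the projection to either summand of $\sT^-$. By ($*$), if one argument of $p$ lies in the image of $\varpi$, we may apply $\varpi$ to any other argument.

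Let $E'$ be $A_{12}$ with the handle $b_1$. Its intersection form is unimodular, so $\partial E'$ is a homotopy sphere. By (H2) the remaining link $a_3\cup b_2$ can be moved into a Darboux ball of $\partial E'$. So $E'$ is a summand of such a decomposition. Let $\varpi'$ be the projection to $\sT^-(E')$, and let $\varpi_2$ be the projection to $\sT^-(E_2)$ along $\sT^-(E_1)$. Since $A_{12}\subset E'\subset E_1\natural A_{23}$ and $\sT(A_{23})\subset\sT(A_{12})+\sT(A_{13})$, we have
\[
\varpi_2\sT^-(E')=\sT^-(A_{23}).
\]

We now argue as in Harrison's theory of forms of higher degree \cite{Har}. Let $v\in\sT^-(E')$ and $w_2,\dots,w_r\in\sT^-(E_2)$. Using $v$, we may replace $w_i$ by $\varpi'w_i$. Using another $w_j$, which exists because $r\geq3$, we may then replace it by $\varpi_2\varpi'w_i$. Therefore
\[
p(\varpi_2v,w_2,\dots,w_r)=p(v,w_2,\dots,w_r)=p(\varpi_2v,\varpi_2\varpi'w_2,\dots,\varpi_2\varpi'w_r).
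\]
The last expression is zero, because $CH(A_{23})$ is free. So on $\sT^-(E_2)$ the form $p$ vanishes as soon as one argument lies in $\sT^-(A_{23})$. A complement of this space comes from the other copy of $A$ in $E_2$, on which $p$ vanishes as well. Thus $p$ vanishes on $\sT^-(E_2)$, and by symmetry on $\sT^-(E_1)$. By ($*$), $p=0$, a contradiction.
\end{proof}

\section{Universal examples}\label{univ}

Consider finite connected complexes $X$ of dimension at most $m$ which carry a stable complex vector bundle. Maps between them will be bundle maps. Each $X$ is the spine of a Weinstein domain $V^{2m}$ with this stable tangent bundle and one handle for each cell. By (H1), $Q(X):=Q(V\times\D)$ is a contravariant homotopy functor. By Lemma~\ref{rank}, restriction to a family of subcomplexes is injective, or surjective, whenever it is so in cohomology. The same holds in each parity separately.

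\begin{lem}\label{pull}
Let $f\colon W\to W'$ be a cellular bundle map between flexible presented domains. If $W'$ is perfect, then $f^*Q(W'_0)\subset\cL(W)$.
\end{lem}

\begin{proof}
By the Smale--Hirsch theorem, $f$ is homotopic to an immersion. Generically it embeds the spine, apart from finitely many double points of the $n$--cells. Remove each of them by taking the connected sum with $S^n\times S^n$ there and tubing the two sheets into the two factors. By (H4) we obtain an embedding $W\to W'\natural E\natural\cdots\natural E$, which by (H1) restricts to $f$ on $W_0$. The target is perfect by Lemma~\ref{crit} and Proposition~\ref{E}.
\end{proof}

Put $K_0=BU$ and $K_i=J_i\times BU$ for $1\leq i\leq m$, with the universal bundle. Here $J_i=S^i$ for odd $i$. For even $i$, let $J_i\simeq\Omega S^{i+1}$ be the James complex, which has one cell in each dimension divisible by $i$. Skeleta are denoted by superscripts.

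\begin{prop}\label{perfect}
Each $K_i^n$ is the spine of a perfect flexible domain $W(K_i)$ with one handle for each cell.
\end{prop}

\begin{proof}
Let $i$ be even. If $n$ is odd there are no $n$--handles, and if $n$ is even all generators of the model are even. Next let $i$ be odd and $n$ even. Then $W(K_i)$ is obtained from $W(K_0)$ by attaching subcritical handles, and the claim follows from excision and Lemma~\ref{crit}.

Now let $i$ and $n$ be odd. Take the product of $S^i\times D^{i-1}$ with a $2(n-i)$--dimensional thickening of $BU^{n-i}$, and attach handles of index $<n$ for the remaining cells. This gives a $(2n-1)$--dimensional thickening $X$ of $K_i^n$. Let $X_0$ be the union of its handles of index $<n$, and put
\[
W=X\times[0,3],\qquad W_1=X\times[0,1],\qquad W_2=X\times[2,3],
\]
\[
\widetilde W=W_1\cup(X_0\times[1,2])\cup W_2 .
\]
The domain $\widetilde W$ is obtained from $W_1\sqcup W_2$ by attaching handles of index at most $n$. Use (H3) to make these domains and this cobordism flexible.

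Smoothly, $\widetilde W$ is $W$ with neighbourhoods of some $(n-1)$--discs removed, namely the cocores in $X\times\{3/2\}$. These discs are boundary parallel in the complement of either $W_j$. By (H3),
\begin{equation}\label{two}
\widetilde W\cong W_j\natural A\natural\cdots\natural A\qquad(j=1,2),
\end{equation}
compatibly with the inclusion of $W_j\cong W$. As $A$ embeds in $\B$, there are embeddings $\widetilde W\to W_j$ which restrict to the identity on $W_j$.

The even part of $Q(K_i^m)$ injects into $Q(K_0^m)$, so it is pulled back by the projection to $K_0^m$. By Lemma~\ref{pull} it lies in $\cL(W)$. The same then holds for both presentations \eqref{two}. As $Y$ is odd, each of these domains has the following property: for $D\gg k$, we have $\delta=0$ in $\cM_{\leq k}$, and the even generators of $\cM_{\leq k}$ can be chosen closed. So do $A$ and $W_0$.

We would like to pass from cycles to their linear parts in a functorial way. Call $x\in I$ \emph{negligible} if it is the image of a decomposable cycle under a DGA map $\mathcal F\to\cA$ of the following kind: $\mathcal F$ is free as an algebra on finitely many generators, and its even generators are closed and are sent to classes in $I$. Negligible classes form a subspace which contains $I^2$ and is preserved by all restrictions. Let $\bar Q$ be the quotient of $I$ by this subspace.

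For the domains just listed, Proposition~\ref{model}(iv) shows that a cycle of $\cM_{\leq k}$ with zero linear part is negligible. Conversely, a negligible class has zero linear part for $D\gg k\gg0$. This is because the generators of $\mathcal F$ map to elements without constant term, and boundaries have no linear part. So there are exact sequences
\[
0\to Y\to\bar Q\to Q(W_0),
\]
and $\bar Q(A)=Q(A)$. With excision, they show that for $j=1,2$ the map
\begin{equation}\label{inj}
\bar Q(\widetilde W)\to\bar Q(W_j)\oplus Q(A)\oplus\cdots\oplus Q(A)
\end{equation}
is injective.

Suppose that the image of $\Rel(W)$ in $\Sy\bar Q(W)$ is nonzero, with least order $r$. Pull an element of that order back along $\widetilde W\to W_1$. This gives a nonzero $p\in\Sy^r\bar Q(\widetilde W)$ which comes from a relation. Let $S$ be the smallest subspace with $p\in\Sy^rS$.

By \eqref{rel}, the minimality of $r$ and the freeness of $CH(A)$, the image of $p$ under \eqref{inj} lies in $\Sy^r\bar Q(W_j)$. So $S$ injects into $\bar Q(W_j)$ for both $j$. Then $p$ has a nonzero component in $\Sy^{r-1}\bar Q(W_1)\otimes\bar Q(W_2)$. This contradicts \eqref{rel} for $W_1\sqcup W_2\subset\widetilde W$. Hence $\Rel(W)$ maps to zero in $\Sy\bar Q(W)$, and Lemma~\ref{crit} applies.
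\end{proof}

\begin{prop}\label{lift}
Let $W$ be a flexible presented domain, and let $b$ be the rank of the cellular boundary map $C_n(W)\to C_m(W)$. Then $Q(W_0)/\cL(W)$ has dimension $b$ in each degree $n-3+2k$, $k\geq1$, and vanishes in all other degrees.
\end{prop}

\begin{proof}
Let $X$ be the spine of $W_0$, with a single 0--cell. Spheres will carry the trivial bundle. For $1\leq i\leq m$ put $P_i=\ker(Q(S^i)\to Q(\mathrm{pt}))$.

\emph{Step 1: universal classes.} Each $u\in P_i$ extends to $K_i^m$. Subtracting the pullback of its restriction to $K_0^m$, we get an extension $\hat u$ which vanishes on $K_0^m$. We claim that
\begin{equation}\label{deg}
g^*\hat u=l\,u\quad\text{if }g\colon S^i\to K_i^m\text{ has degree $l$ in }J_i .
\end{equation}
A class on $S^i\vee S^i$ is determined by its restrictions to the two spheres. Hence $g^*\hat u$ is additive in $g$, where $g$ is viewed in $\pi_i$ of the homotopy fibre of $K_i^m\to BU$. In this group, $g$ is $l$ times the bottom sphere plus a sphere in $K_0^m$. This proves \eqref{deg}.

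\emph{Step 2: cochains.} Let $X'=X^i\cup_{X^{i-1}}X^i$. It is homotopy equivalent to the wedge of the second copy of $X^i$ with one sphere for each $i$--cell. So a class on $X'$ which vanishes on the second copy is determined by its values on these spheres. They form an element of $C^i(X)\otimes P_i$.

For an integral cochain $c$, choose a cellular map $f\colon X^i\to K_i^m$ whose degrees on the cell $S^i\times\mathrm{pt}$ are given by $c$. Extend it to $X'$ by using its projection to $K_0^m$ on the second copy. By \eqref{deg}, the pullback of $\hat u$ has values $c\otimes u$. Restriction to the first copy therefore defines a linear map
\[
\Theta\colon C^i(X)\otimes P_i\to\ker\big(Q(X^i)\to Q(X^{i-1})\big).
\]
It satisfies $\Theta(c\otimes u)=f^*\hat u$ for every such $f$, and $g^*\Theta(c\otimes u)=\langle c,g\rangle u$ for every $g\colon S^i\to X^i$.

We claim that $\Theta$ is onto. By Lemma~\ref{rank}, the kernel of $Q_{\leq D}(X^i)\to Q(X^{i-1})$ has dimension at most $D\dim H^i(X^i)$. So the fibre product of the spaces $Q_{\leq D}$ of the two copies over $Q(X^{i-1})$ has dimension at most
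\[
D\big(\dim H^*(X^i)+\dim H^i(X^i)\big).
\]
By the same lemma, the image of $Q_{\leq D}(X')$ in it has at least this dimension. Hence every pair $(q,0)$ in the fibre product extends to $X'$, as claimed.

\emph{Step 3: induction over skeleta.} Let $F^i\subset Q(X)$ consist of the classes vanishing on $X^{i-1}$, so that $F^{m+1}=0$. Restriction $Q(K_0^m)\to Q(\mathrm{pt})$ is onto. By Lemma~\ref{pull} and Proposition~\ref{perfect}, it follows that $Q(X)=\cL(W)+F^1$.

Restriction to the attaching spheres of the $n$--handles gives a map
\[
\mathrm{res}\colon F^1\to C^n(W)\otimes P_m .
\]
It vanishes on $\cL(W)\cap F^1$, since each thickened attaching sphere lies in a ball in $W$.

Let $q\in F^i$, and assume that $i<m$ or that $\mathrm{res}(q)=0$. Write $q|_{X^i}=\Theta(\sum c_j\otimes v_j)$ with linearly independent $v_j\in P_i$. Since $q$ vanishes on the attaching spheres of the $(i+1)$--cells, each $c_j$ is a cocycle of $W$. By Serre's theorem \cite{Se}, applied to the suspension of $W$ when $i$ is even, a nonzero multiple of $c_j$ is the degree cochain of a cellular map $f_j\colon W\to K_i^n$. By Lemma~\ref{pull}, $f_j^*\hat v_j\in\cL(W)$. Hence $q\in\cL(W)+F^{i+1}$.

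It follows that $Q(X)=\cL(W)+F^m$ and $\ker(\mathrm{res})=\cL(W)\cap F^1$. By Step 2, $\mathrm{res}$ identifies $Q(X)/\cL(W)$ with the tensor product of $P_m$ and the space of $n$--coboundaries. The attaching spheres, and a ball, can be placed over $U'$. So this identification is graded by Lemma~\ref{grading}(ii). Finally, $P_m$ has one generator in each degree $n-3+2k$.
\end{proof}

\section{Finding $CH(M,\xi)$}\label{find}

Let $W$ be a flexible presented domain, and let $b$ be as in Proposition~\ref{lift}.

\begin{lem}\label{cycles}
In any bounded range of degrees, $\cZ=\ker\delta$ for large $D$. In that range $\delta$ has rank $b$ in each degree $n-3+2k$.
\end{lem}

\begin{proof}
Suppose first that $W$ has exactly $b$ handles of index $n$. By Propositions~\ref{N} and \ref{lift}, the space $G/\cZ$ in degree $e$ has the same dimension as $Y$ in degree $e-1$. Assume that $\delta\colon G/\cZ\to Y$ is an isomorphism in degrees less than $e$.

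Consider the sub-DGA generated by $G$ in degrees $<e$ and by $Y$ in degrees $<e-1$. It is the tensor product of an acyclic algebra and the free algebra on cycles lifting $\cZ$. So its homology injects into $\Sy G$. Let $x\in G$ have degree $e$ and satisfy $\delta x=0$. Then $dx$ is a cycle of this sub-DGA which maps to zero in $\Sy G$. So it is the boundary of a decomposable element, and $x\in\cZ$. Thus $\delta$ is injective on $G/\cZ$ in degree $e$, and hence bijective.

In general, choose $b$ handles whose cellular boundaries are independent. Let $\delta'$ and $\cZ'$ belong to this sublink. In each degree, Propositions~\ref{model}(iii) and \ref{lift} give
\[
\dim\ker\delta\leq\dim\ker\delta'=\dim\cZ'=\dim\cZ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Case (a) is Theorem~\ref{product}. Consider case (b), and take $D\gg k$. By Lemma~\ref{cycles} and \eqref{low}, we can replace the generators $\cZ_{\leq k}$ of $\cM_{\leq k}$ by cycles. For a complement $C$ of $\cZ_{\leq k}$ in $G_{\leq k}$, we can replace the generators $\delta C$ by $dC$. Hence $CH_{\leq k}(W)$ is free on $\cZ_{\leq k}$ and a complement of $\delta G_{\leq k}$ in $Y$. Passing to the limit gives $\Rel(W)=0$.

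It also follows that the kernel of $Y\to Q(W)$ is graded, of dimension $b$ in each degree $n-4+2k$. Choose a graded complement $\bar Y$, so that
\[
\bar Y\cong\bigoplus_kH^n(W)u_k .
\]
For $y\in Y$ and large $k$, the class $\nu(y)$ is a polynomial in $\nu(\bar Y)$ and the cycles $\cZ_{\leq k}$. We claim that the latter do not occur. Otherwise consider, among the monomials containing them, those of lowest order. By \eqref{der} we have $\partial_v\nu(y)=0$ for all $v$. So all partial derivatives of the sum of these monomials along $\cZ_{\leq k}$ are relations. They are not all zero, which is impossible. Thus $\nu(N)$ is generated by $\bar Y$.

Let $H_k$ be the image of $CH_{\leq k}(W)$ in $CH(W)$. In every sufficiently large model it is generated by $\bar Y$ and the cycles $\cZ_{\leq k}$. These are independent in $Q(W)$, so they generate it freely. Using one model for both $k$ and $k+1$, we see that $H_{k+1}$ is obtained from $H_k$ by freely adjoining $\cZ_{\leq k+1}/\cZ_{\leq k}$. Moreover $\cZ_{\leq k}\cong\cL(W)\cap Q_{\leq k}(W_0)$. Since the $H_k$ exhaust $CH(W)$,
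\[
CH(W)\cong\Sy\big(\bar Y\oplus\cL(W)\big).
\]
By Theorem~\ref{product} and Proposition~\ref{lift}, $\cL(W)\cong\bigoplus_kH^{<n}(W)u_k$ as a graded space. This is the stated formula.

Finally, suppose in either case that $c_1(\xi)|_{\pi_2(M)}=0$. The contractible version of the DGA is the quotient by the ideal of noncontractible orbits. It is $\Z$--graded by means of spanning discs. Lemmas~\ref{level} and \ref{exhaust} and Proposition~\ref{limit} use only topologically trivial cobordisms, so they hold for this quotient too.

The orbits $\gamma_p^k$ bound discs lying over paths from $p$ to $B$, and the short words lie in simply connected regions on which the trivialization is defined. So passing to the quotient does not change the algebras \eqref{big}, and the degrees we have used are those given by spanning discs. All generators above were chosen homogeneous, which proves the last assertion.
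\end{proof}

\end{document}
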